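\documentclass[amsmath,amssymb,onecolumn,nofootinbib]{revtex4}
\usepackage{hyperref}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Stability and long-lived quasinormal modes of the braneworld black hole\\ with tidal perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study axial and polar gravitational perturbations of the Randall-Sundrum black hole with mass $M$ and tidal charge $Q^*$, taking the perturbation of the tidal field into account. The brane equations are closed by requiring the projected Weyl tensor to keep the Maxwell form that it has in the background. In the polar sector this follows from the preservation of its algebraic type alone. The effective potentials are then complex whenever $4Q^*(l-1)(l+2)>9M^2$, so that waves can be amplified and the usual positivity argument fails. We prove that nevertheless there are no growing modes and no modes of nonzero real frequency, for all $M>0$, $Q^*>0$ and $l\geq2$. The result is sharp. At $M=0$ every multipole has an undamped mode with the exact frequency $\sqrt{(l-1)(l+2)/(4Q^*)}$, and this mode grows for small negative $M$. For $Q^*\gg M^2$ it becomes a long-lived quasinormal mode, whose frequency we obtain in closed form to first order in $M$.
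\end{abstract}

\maketitle

\section{Introduction}

In the Randall-Sundrum scenario~\cite{RS} matter is confined to a three-brane, while gravity propagates in a five-dimensional bulk. On a vacuum brane the bulk acts through the projection $E_{\mu\nu}$ of its Weyl tensor~\cite{SMS}. This tensor is traceless and conserved, like the energy-momentum tensor of a Maxwell field. Dadhich et al.~\cite{DMPR} used this analogy to construct a black hole of the Reissner-Nordstr\"om form in which the squared electric charge is replaced by a negative number $-Q^*$.

The quasinormal modes of this black hole were calculated by Toshmatov, Stuchl\'{\i}k, Schee and Ahmedov~\cite{TSSA}. They concluded that it is stable in the approximation $\delta E_{\mu\nu}=0$, in which the effective potentials are real and positive. Electromagnetic test fields were studied in~\cite{Molina,Oliveira}. The same approximation underlies later work on echoes~\cite{CMMP} and on ringdown bounds for the tidal charge~\cite{MGC}. However, the background metric does not by itself determine the gravitational master equations, as was stressed recently in~\cite{Torri}. Moreover, the condition $\delta E_{\mu\nu}=0$ depends on the gauge, because $E_{\mu\nu}$ does not vanish in the background.

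In this paper we let the tidal field respond, by extending the Maxwell analogy of~\cite{DMPR} to the perturbations. This closure is covariant and respects the Bianchi identity. Like any closure that is not derived from a bulk solution, it is an assumption. It leads to the Einstein-Maxwell equations with the reversed sign of the energy-momentum tensor~\cite{GR}.

For a real electric charge, stability of the Reissner-Nordstr\"om black hole is well established~\cite{Moncrief,Chandra,Giorgi}, and mode stability results have recently been obtained for Kerr-Newman black holes~\cite{Hintz}. For the reversed sign we are aware only of test field results, such as~\cite{Liu}. The difficulty is that the energy is indefinite and the potentials become complex. Trapping together with a \emph{small} imaginary potential was treated in a model problem in~\cite{ABN}. Here the imaginary part is not small: as $Q^*/M^2\to\infty$ it cancels the damping of the fundamental mode exactly.

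Our main result is a proof of mode stability for every $M>0$, $Q^*>0$ and $l\geq2$. It starts with a Laplace transformation of the radial equation, an idea due to Whiting~\cite{Whiting} (see also~\cite{realaxis,PV}). It ends with a continuity argument of the kind used in~\cite{HW}. In the Kerr problem the transformed equation has a conserved flux, which finishes the proof, but in our case it has none. We therefore apply a second Laplace transformation to the \emph{squared modulus} of the transformed solution, in the spirit of Nicholson's integral for Bessel functions~\cite{Watson}. This gives a real equation to which an energy estimate applies.

Section~\ref{sec-bh} recalls the geometry, and section~\ref{sec-eqs} gives the perturbation equations. In section~\ref{sec-qnm} we transform the radial equation and find the quasinormal frequencies for large multipole number and for large tidal charge. Stability is proved in section~\ref{sec-stab}, and section~\ref{sec-sum} collects the conclusions. We set $c=G=1$ and use the signature $(-,+,+,+)$.

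\section{Black hole on the brane}\label{sec-bh}

The field equations on a vacuum brane without cosmological constant are
\begin{equation}\label{brane}
R_{\mu\nu}=-E_{\mu\nu},\qquad E^\mu{}_\mu=0,\qquad \nabla^\mu E_{\mu\nu}=0 .
\end{equation}
The solution of~\cite{DMPR} reads
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
f=\frac{\Delta}{r^2},\qquad \Delta=r^2-2Mr-Q^* ,
\end{equation}
with $Q^*>0$. The roots of $\Delta$ are $r_\pm=M\pm d$, where $d=\sqrt{M^2+Q^*}$, so that $r_-<0<r_+$. The tortoise coordinate is defined by $dx=dr/f$. We take $M>0$ unless stated otherwise. The tidal field of this solution is
\begin{equation}\label{maxform}
E_{\mu\nu}=2\left(F_{\mu\alpha}F_\nu{}^\alpha-\tfrac14 g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta}\right),
\end{equation}
where the auxiliary two-form $F=\sqrt{Q^*}\,r^{-2}dt\wedge dr$ satisfies
\begin{equation}\label{maxeq}
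\mathcal J^\mu\equiv\nabla_\alpha F^{\alpha\mu}=0,\qquad
\mathcal K^\mu\equiv\nabla_\alpha{\star F}^{\alpha\mu}=0 .
\end{equation}

\section{Perturbation equations with the tidal field}\label{sec-eqs}

\subsection{Tidal perturbations}

We assume that (\ref{maxform}) and (\ref{maxeq}) remain valid to first order in the perturbation.

For polar perturbations it is enough to assume that the tidal field keeps its algebraic type, which is expressed by the Rainich condition $E^\mu{}_\alpha E^\alpha{}_\nu\propto\delta^\mu_\nu$~\cite{Rainich}. Indeed, $E_{\mu\nu}$ then has the form (\ref{maxform}), with $F$ proportional to the area form of its timelike eigenplane. The conservation law in (\ref{brane}) becomes $F_{\nu\mu}\mathcal J^\mu+{\star F}_{\nu\mu}\mathcal K^\mu=0$. Hence $\delta\mathcal J$ is tangent to the spheres, and $\delta\mathcal K$ has only $t$ and $r$ components. These two components are pseudoscalars on the sphere, so they vanish in the polar sector. The polar vector $\delta\mathcal J$ is proportional to the gradient of a spherical harmonic, and the identity $\nabla_\mu\mathcal J^\mu=0$ forces it to vanish as well. Thus (\ref{maxeq}) is an additional assumption only in the axial sector.

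\subsection{Axial and polar gravitational perturbations}

By (\ref{brane})--(\ref{maxeq}), the pair $(g,iF)$ solves the complexified Einstein-Maxwell equations with $Q^2=-Q^*$. The reduction of the linearized equations to master equations~\cite{Moncrief,Chandra} uses only linear algebra and differentiation, with coefficients rational in $Q$. It therefore applies here. Let $\mu^2=(l-1)(l+2)\geq4$. The denominators $r$, $\Delta$ and $\mu^2r+6M+4Q^*/r$ that occur in the reduction are positive for $r>r_+$. For the time dependence $e^{-i\omega t}$ one obtains
\begin{equation}\label{master}
\left(\frac{d^2}{dx^2}+\omega^2\right)Z^{(\pm)}=V^{(\pm)}Z^{(\pm)} ,
\end{equation}
with the minus sign for axial and the plus sign for polar perturbations. In each parity there is one such equation for each root of
\begin{equation}\label{qeq}
q^2-6Mq+4Q^*\mu^2=0 .
\end{equation}
If the roots coincide, the constant coupling matrix can only be made triangular. A mode of the coupled system then still gives a mode of (\ref{master}), which is all we need.

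The axial potential is
\begin{equation}\label{Vax}
V^{(-)}=f\left[\frac{l(l+1)}{r^2}-\frac{q}{r^3}-\frac{4Q^*}{r^4}\right].
\end{equation}
Put $m=(6M-q)/(4Q^*)$, so that $mq=\mu^2$ and $\re m>0$. Then both potentials can be written as~\cite{Chandra}
\begin{equation}\label{susy}
V^{(\pm)}=S^2\pm\frac{dS}{dx}-S_0^2,\qquad S=S_0+\frac{f}{r(1+mr)},\qquad S_0=\tfrac12 m\,l(l+1).
\end{equation}
For $U=rZ^{(-)}$ the axial equation takes the form
\begin{equation}\label{Ueq}
\frac{d}{dr}\left(\frac{\Delta}{r^4}\frac{dU}{dr}\right)-\left(\mu^2+\frac{4Q^*m}{r}\right)\frac{U}{r^4}+\frac{\omega^2}{\Delta}U=0 .
\end{equation}

The axial potential of~\cite{TSSA} is (\ref{Vax}) with $q=6M$, whereas the larger root of (\ref{qeq}) is $6M-2\mu^2Q^*/(3M)+O(Q^{*2})$. Thus the tidal perturbations contribute already at first order in $Q^*$. For $Q^*>9M^2/(4\mu^2)$ the roots are complex,
\begin{equation}
q=3M\mp i\kappa,\qquad \kappa=\sqrt{4Q^*\mu^2-9M^2}.
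\end{equation}
This happens for all sufficiently large $l$ at any tidal charge, and for all $l\geq2$ if $Q^*>9M^2/16$.

\section{Quasinormal modes}\label{sec-qnm}

\subsection{Boundary conditions and method}\label{sec-method}

Let $Z_H$ be the solution of (\ref{master}) that behaves as $e^{-i\omega x}$ for $x\to-\infty$, and $Z_\infty$ the one that behaves as $e^{i\omega x}$ for $x\to+\infty$. They are defined for $\im\omega\geq0$, $\omega\neq0$, and by analytic continuation for $\re\omega\neq0$. A \emph{mode} is a nonzero solution proportional to both.

If $Z^{(+)}$ is a polar mode, then by (\ref{susy}) the function $(S-d/dx)Z^{(+)}$ solves the axial equation with the same boundary conditions. It is not zero. Otherwise the logarithmic derivative of $Z^{(+)}$ would tend to $S_0$ at both ends, instead of $\pm i\omega$. Also, complex conjugation maps a mode with $(\omega,q)$ to one with $(-\bar\omega,\bar q)$. It therefore suffices to study the axial equation and, for complex $q$, the root $q=3M-i\kappa$. From now on we drop the superscript.

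We use two standard facts, neither of which requires real coefficients.

(i) The potential decays exponentially as $x\to-\infty$ and equals $l(l+1)/x^2+O(x^{-3}\ln x)$ as $x\to+\infty$. For such potentials the Volterra equations~\cite{Newton} show that $Z_H$ and $\omega^lZ_\infty$ are analytic in $\im\omega>0$, and jointly continuous in $\omega$ and the parameters for $\im\omega\geq0$. At $\omega=0$ they become nonzero static solutions, bounded at the horizon and $O(x^{-l})$ at infinity, respectively. Their Wronskian $\mathcal W(\omega)$ satisfies $\mathcal W/(2i\omega^{l+1})\to1$ as $|\omega|\to\infty$ in the closed upper half-plane, locally uniformly in the parameters.

(ii) Consider a second-order equation, or a $2\times2$ system, with an irregular singular point of rank one at infinity and distinct exponential rates. The solution that is recessive along a ray of steepest relative decay has its formal series as an asymptotic expansion in every sector of half-opening less than $3\pi/2$ about that ray. The expansion can be differentiated term by term, and the solution depends analytically on the parameters~\cite{Olver}.

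\textbf{\textit{First-order form.}} Let $s=-2i\omega$ and $\varphi=e^{i\omega x}U$. Equation (\ref{Ueq}) becomes
\begin{equation}\label{phieq}
\Delta\varphi''+\left(sr^2-2r+6M+\frac{4Q^*}{r}\right)\varphi'-\left(sr+\mu^2+\frac{4Q^*m}{r}\right)\varphi=0 .
\end{equation}
A prime always denotes the derivative with respect to the argument. We introduce
\begin{equation}
\eta=\frac{\varphi''}{r},\qquad \chi=\frac{(1+mr)\varphi'-m\varphi}{r^2},\qquad
\xi=\frac{\eta-2\chi}{r},\qquad \zeta=\frac{Q^*\xi+M\eta}{r},
\end{equation}
so that $\chi'=\xi+m\eta$. Dividing (\ref{phieq}) by $r$ gives
$\Delta\eta+(qr+4Q^*)\chi+(sr-\mu^2-2)\varphi'-s\varphi=0$. The derivative of this relation is
\begin{equation}\label{etaeq}
\Delta\eta'+(sr^2+4M)\eta-q\chi+4Q^*\xi=0 .
\end{equation}
We obtain a system with coefficients linear in $r$,
\begin{equation}\label{lin}
r\xi'+3\xi=\eta'-2m\eta,\qquad r\zeta=Q^*\xi+M\eta,\qquad
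(\eta-\zeta-M\xi)'+s\eta-2m\zeta=0 .
\end{equation}
The first two equations follow from the definitions. The third one, multiplied by $r^2$, reduces to (\ref{etaeq}) when the first two and $q=6M-4Q^*m$ are used.

\textbf{\textit{Laplace transformation.}} Consider a mode with $q=3M-i\kappa$, $\re\omega>0$ and $|2M\re s|<1/2$. In this step $M$ may have either sign, but $M\neq0$.

The condition at the horizon says that $\varphi$ is holomorphic at $r_+$. Since (\ref{phieq}) has no other singular point with $\re r>0$, it is holomorphic in that half-plane. By (ii), the condition at infinity gives $\varphi=e^{-sr}r^{1-2Ms}[{\rm const}+O(1/r)]$ throughout the half-plane, with a nonzero constant. Consequently
\begin{equation}\label{asym}
e^{sr}(\xi,\zeta)=r^{-1-2Ms}\,[{\rm const}+O(1/r)] ,
\end{equation}
and these two functions belong to the Hardy space $H^2$ of the half-plane $\re r>r_+/2$. They are not both zero, since otherwise $\eta=0$ and $\varphi$ would be linear in $r$. By the Paley-Wiener theorem,
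\begin{equation}\label{PW}
(\xi,\zeta)=\int_0^\infty e^{-wr}(\hat\xi,\hat\zeta)\,dz,\qquad w=s+z,\qquad e^{-r_+z/2}(\hat\xi,\hat\zeta)\in L^2(0,\infty).
\end{equation}
The transform of $\eta=(r\zeta-Q^*\xi)/M$ exists as a distribution. For $z>0$ we may replace $d/dr$ by $-w$ and $r$ by $d/dw$ in (\ref{lin}). The third equation gives $z\hat\eta=(w-2m)\hat\zeta+Mw\hat\xi$, and the other two become
\begin{align}
z\frac{d\hat\zeta}{dz}&=M(w-2m)\hat\zeta+\left(M^2+\frac{Q^*z}{w}\right)w\hat\xi,\nonumber\\
z\frac{d(w\hat\xi)}{dz}&=(w^2-4m^2)\hat\zeta+\left[M(w+2m)+\frac{3z}{w}\right]w\hat\xi .\label{hatsys}
\end{align}

As $z\to+\infty$ the solutions of (\ref{hatsys}) behave as $e^{r_\pm z}$ times powers of $z$, and (\ref{PW}) selects the recessive one. At $z=0$ the exponents are $0$ and $2Ms\notin\mathbb Z$. Hence $(\hat\xi,\hat\zeta)=a_0(z)+z^{2Ms}a_1(z)$, where $a_0$ and $a_1$ are holomorphic and each summand is a solution. By Watson's lemma, $a_0$ contributes the term $a_0(0)/r$ to $e^{sr}(\xi,\zeta)$ as $r\to+\infty$. There is no such term in (\ref{asym}). Therefore $a_0(0)=0$, and so $a_0\equiv0$.

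Finally we put
\begin{equation}
\lambda=\frac ws,\qquad p=\frac{\kappa}{2Q^*},\qquad
\left(\hat\zeta,\ w\hat\xi-\frac{3\hat\zeta}{2Q^*}\right)=e^{Mw}z^{Ms}w^{3/2}\,(y_1,y_2).
\end{equation}
Since $2m=3M/(2Q^*)+ip$, the system (\ref{hatsys}) turns into
\begin{equation}\label{ysys}
(\lambda-1)\frac{dy_1}{d\lambda}=-ipMy_1+\frac{A}{\lambda}y_2,\qquad
(\lambda-1)\frac{dy_2}{d\lambda}=\frac{C}{\lambda}y_1+ipMy_2,
\end{equation}
where
\begin{equation}\label{AC}
A=M^2\lambda+Q^*(\lambda-1),\qquad C=p^2\lambda+\frac{9(\lambda-1)}{4Q^*}-4\omega^2\lambda^3 .
\end{equation}
We have shown that a mode gives a nonzero solution of (\ref{ysys}) with the following two properties.

(a) It is recessive as $z\to+\infty$. Its formal series has the form
\begin{equation}\label{yasym}
(y_1,\ y_2/\lambda)\sim e^{-ds\lambda}\,\lambda^{-1/2-s(M^2+d^2)/(2d)}\times(\text{power series in }1/\lambda).
\end{equation}

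(b) The function $(\lambda-1)^{-Ms}(y_1,y_2)$ is holomorphic at $\lambda=1$.

\subsection{Large multipole number limit}

The WKB approximation shows what to expect, although none of the proofs relies on it. For large $l$ we have $V\approx f(\mu^2/r^2\pm2i\mu\sqrt{Q^*}/r^3)$. The first-order formula of Schutz and Will~\cite{SW} gives, for the overtone number $n$,
\begin{equation}\label{eik}
\omega\approx\frac{\sqrt{f(r_0)}}{r_0}\left\{l+\frac12-i\left[\left(n+\frac12\right)\sqrt{1+\frac{2Q^*}{r_0^2}}\mp\frac{\sqrt{Q^*}}{r_0}\right]\right\}.
\end{equation}
Here $r_0$ is the radius of the photon sphere, $r_0^2=3Mr_0+2Q^*$. The last term is due to the tidal perturbations, and it splits the damping rate into two branches. For $Q^*=2M^2$ it changes the damping rate of the fundamental mode by about $63\%$. The weaker damping is positive exactly when $r_0^2>2Q^*$, that is, when $M>0$.

\subsection{Large tidal charge limit}\label{sec-large}

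We now fix $Q^*$ and $l$ and let $M\to0$.

\textbf{\textit{Exact undamped mode.}} For $M=0$ we have $q=-2i\mu\sqrt{Q^*}$ and $\mu^2=-4Q^*m^2$. Substitution shows that $\varphi=(1-mr)e^{2mr}$ solves (\ref{phieq}) if $s=-2m$. This function is regular at the horizon and outgoing at infinity. Thus every multipole has the mode
\begin{equation}\label{exact}
Z=\left(\frac1r-i\omega_0\right)e^{i\omega_0(2r-x)},\qquad \omega_0=\frac{\sqrt{(l-1)(l+2)}}{2\sqrt{Q^*}} .
\end{equation}

\textbf{\textit{First order in the mass.}} The Wronskian $\mathcal W$ is analytic in $(\omega,M)$ near $(\omega_0,0)$, and by (i) it does not vanish identically at $M=0$. By the Hurwitz theorem, for small $M$ there is a mode with $\omega(M)\to\omega_0$. For $M\neq0$ the results of section~\ref{sec-method} apply to it.

The residue of (\ref{ysys}) at $\lambda=1$ is
\begin{equation}
\mathcal R=\begin{pmatrix}-ipM&M^2\\ s^2+p^2&ipM\end{pmatrix}.
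\end{equation}
Its eigenvalues are $\pm Ms$, and it vanishes at $(\omega_0,0)$. Near this point the recessive solution can therefore be written as $\Phi(\lambda)(\lambda-1)^{\mathcal R}v$. Here $\Phi$ is holomorphic at $\lambda=1$, $\Phi(1)$ is the unit matrix, and both $\Phi$ and the vector $v$ are analytic in $(\omega,M)$. Property (b) requires $\mathcal Rv=Msv$. The first component of this equation is
\begin{equation}\label{quant}
(s+ip)\,v_1=Mv_2 .
\end{equation}
At $(\omega_0,0)$ the system (\ref{ysys}) reduces to $y_1=y$, $y_2=\lambda y'/Q^*$ and
\begin{equation}\label{whit}
(\lambda y')'=\left[\frac{9}{4\lambda}-\mu^2(\lambda+1)\right]y,\qquad
y=\lambda^{-1/2}\,W_{i\mu/2,\,3/2}(-2i\mu\lambda),
\end{equation}
where $W$ is the Whittaker function. Hence $v=(y(1),y'(1)/Q^*)$ at that point. Integrating the derivative of $\re(\lambda y'\bar y)$ along the ray $\lambda=1+i\tau$, on which $y$ decays exponentially, we find
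\begin{equation}\label{sign}
-\re\left[y'(1)\overline{y(1)}\right]=\int_0^\infty\tau\left[|y'|^2+\left(\mu^2+\frac{9}{4|\lambda|^2}\right)|y|^2\right]d\tau>0 .
\end{equation}
In particular $y(1)\neq0$. Since $p=2\omega_0+O(M^2)$, Eq.~(\ref{quant}) first gives $\omega-\omega_0=O(M)$ and then
\begin{equation}\label{longlived}
\omega=\frac{1}{2\sqrt{Q^*}}\left[\mu+\frac{iM}{\sqrt{Q^*}}\,\frac{y'(1)}{y(1)}+O\!\left(\frac{M^2}{Q^*}\right)\right].
\end{equation}
By (\ref{sign}), this mode is damped for small $M>0$ and grows for small $M<0$. Its quality factor diverges as $\sqrt{Q^*}/M$.

As a check, for large $l$ the WKB solution of (\ref{whit}) gives $y'(1)/y(1)\approx i\sqrt2\mu-3/8$. Then $\im\omega\approx-3M/(16Q^*)$, which is also the small-$M$ limit of (\ref{eik}).

\section{Stability}\label{sec-stab}

We now prove the main result.

\emph{For all $M>0$, $Q^*>0$ and $l\geq2$, and for both roots $q$, the axial and polar equations (\ref{master}) have no mode with $\im\omega\geq0$, $\omega\neq0$.}

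The main work is to exclude real frequencies when the potential is complex. We derive an upper and a lower bound for such a frequency and show that they are incompatible.

\subsection{Real potentials and static perturbations}\label{sec-real}

Multiplying (\ref{Ueq}) by $\bar U$ and integrating gives
\begin{equation}\label{energy}
\int_{r_+}^\infty\left[\Delta|U'|^2+\left(\mu^2+\frac{4Q^*m}{r}\right)|U|^2\right]\frac{dr}{r^4}
=\int_{r_+}^\infty\frac{\omega^2|U|^2}{\Delta}\,dr .
\end{equation}
The boundary terms vanish for a mode with $\im\omega>0$, and also for a static solution that is bounded at the horizon and has $Z=O(x^{-l})$. Since $\re m>0$, the real part of (\ref{energy}) excludes such static solutions. Thus $\mathcal W(0)\neq0$, whether $q$ is real or complex. If $q$ is real, (\ref{energy}) gives $\omega^2>0$, which excludes $\im\omega>0$.

For a mode with real $\omega\neq0$, the flux $J=\im(\bar ZZ_x)$ tends to $\pm\omega|Z|^2\neq0$ as $x\to\pm\infty$, and
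\begin{equation}\label{flux}
J_x=(\im V)\,|Z|^2 .
\end{equation}
This is impossible for real $q$, so that case is settled. For $q=3M-i\kappa$ we have $\im V=\kappa f/r^3>0$, and (\ref{flux}) only shows that $\omega>0$. In the next two subsections we suppose that such a mode exists.

\subsection{Upper bound on a real frequency}

We choose units with $r_+=1$ and write $Q$ for the value of $Q^*$. Then $0<Q<1$ and $2M=1-Q$. Let $u=1/r$ and $h=1/2-u^2$, so that
\begin{equation}
f=(1-Q)(1-u)+Q(1-u^2),\qquad h_x=2fu^3>0,\qquad \im V=\tfrac12\kappa h_x .
\end{equation}
We split the real part of the potential as $\re V=\tfrac14\kappa^2(\tfrac14-h^2)+R$, where
\begin{equation}
R=(1-Q)\mu^2u^2(1-u)+\tfrac{9}{16}(1-Q)^2u^2(1-u^2)+fu^2\left[(1-Q)(2-\tfrac32u)+Q(2-4u^2)\right].
\end{equation}
The function $E=|Z_x|^2+(\omega^2-\re V)|Z|^2$ obeys $E_x=2(\im V)J-(\re V)_x|Z|^2$. Together with (\ref{flux}) this gives
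\begin{equation}\label{mult}
\frac{d}{dx}\left[hE-\left(\omega-\frac\kappa4+\kappa h^2\right)J\right]
=h_x\left\{\left|Z_x-\frac{i\kappa h}{2}Z\right|^2+\left[\left(\omega-\frac\kappa4\right)^2-\frac{d(hR)}{dh}\right]|Z|^2\right\}.
\end{equation}
As $x\to\pm\infty$ we have $h\to\pm1/2$, $E\to2\omega^2|Z|^2$ and $J\to\pm\omega|Z|^2$. The bracket on the left therefore vanishes at both ends, and
\begin{equation}\label{up0}
\left(\omega-\frac\kappa4\right)^2\leq\max_{0\leq u\leq1}\frac{d(hR)}{dh}.
\end{equation}

Using $d(hu^n)/dh=(1+n/2)u^n-(n/4)u^{n-2}$, we find
\begin{equation}
\frac{d(hR)}{dh}=(1-Q)\mu^2T_0+(1-Q)^2T_1+Q(1-Q)T_2+Q^2T_3,
\end{equation}
with
\begin{align}
4T_0&=-2+3u+8u^2-10u^3,\nonumber\\
32T_1&=-41+84u+134u^2-280u^3+90u^4\ \leq\ -41+84u+134u^2-190u^3,\nonumber\\
8T_2&=-16+21u+112u^2-125u^3-144u^4+154u^5\ \leq\ -16+21u+112u^2-115u^3,\nonumber\\
T_3&=2h-16h^3=1-(1+2h)(1-4h+8h^2)\ \leq\ 1 .
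\end{align}
Each of the three cubics in $u$ has a single maximum on $[0,1]$. The maxima lie at $u\approx0.680$, $0.685$ and $0.732$, and their values are less than $0.6$, $19$ and $15$, respectively. Hence $T_0<1/6$, $T_1<1$ and $T_2<2$, and the right side of (\ref{up0}) is at most $(1-Q)\mu^2/6+1$. Since $\omega^2\leq2(\kappa/4)^2+2(\omega-\kappa/4)^2$ and $\kappa^2\leq4Q\mu^2$, we arrive at
\begin{equation}\label{upper}
\omega^2\leq\frac{2+Q}{6}\,\mu^2+2\qquad(r_+=1).
\end{equation}

\subsection{Lower bound on a real frequency}

\textbf{\textit{Quadratic quantities.}} Take the solution of (\ref{ysys}) with properties (a) and (b). For real $\lambda>1$ define the real functions
\begin{equation}
Y=|y_1|^2,\qquad \Gamma=|y_2|^2,\qquad B+iI=\bar y_1y_2 .
\end{equation}
The polynomials $A$ and $C$ are real, so (\ref{ysys}) implies
\begin{gather}
(\lambda-1)Y'=\frac{2A}{\lambda}B,\qquad(\lambda-1)\Gamma'=\frac{2C}{\lambda}B,\qquad(\lambda-1)I'=2pMB,\nonumber\\
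(\lambda-1)B'=\frac{A\Gamma+CY}{\lambda}-2pMI .\label{bil}
\end{gather}
We continue these functions to complex $\lambda$ by means of the products $y_i(\lambda)\overline{y_j(\bar\lambda)}$. Because $s$ is imaginary, the factor $(\lambda-1)^{Ms}$ cancels in the products. The only singular point of (\ref{ysys}) with $\re\lambda>0$ is $\lambda=1$. By (b), the functions $Y,\Gamma,B,I$ are therefore holomorphic in this half-plane.

The ray $z>0$ is $\lambda=1+iz/(2\omega)$, so by (ii) the expansion (\ref{yasym}) holds throughout the half-plane. Its oscillating factors also cancel in the products. Thus the four functions have asymptotic expansions in integer powers of $\lambda$, with $Y=O(1/\lambda)$.

The first equation of (\ref{bil}) now shows that $B=O(1/\lambda)$. It also shows that $B(1)=0$, because $A(1)=M^2\neq0$. Hence
\begin{equation}
b=\frac{B}{D},\qquad D=\lambda(\lambda-1),
\end{equation}
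is holomorphic for $\re\lambda>0$, and $b=O(\lambda^{-3})$. Moreover $b\not\equiv0$. Otherwise $Y$ would be constant and hence zero, and then $y_1=y_2=0$. In terms of $b$ the system (\ref{bil}) reads
\begin{equation}\label{bsys}
Y'=2Ab,\qquad\Gamma'=2Cb,\qquad I'=2pM\lambda b,\qquad D\,(Db)'=A\Gamma+CY-2pM\lambda I .
\end{equation}

\textbf{\textit{Second Laplace transformation.}} We write
\begin{equation}
b(\lambda)=\int_0^\infty e^{-(\lambda-1/2)k}\,g(k)\,dk .
\end{equation}
The function $g$ is real, not identically zero, and smooth on $[0,\infty)$. It is $O(k^2)$ at $k=0$ and decays exponentially together with its derivatives. To see this, subtract from $b$ any finite number of terms of its expansion in powers $(\lambda+1)^{-n}$, $n\geq3$, and invert the remainder on the line $\re\lambda=1/4$.

Up to polynomials, which contribute only at $k=0$, the functions $Y,\Gamma,I$ are likewise Laplace transforms of smooth functions. For $k>0$ we may therefore make the replacements
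\begin{equation}
\frac{d}{d\lambda}\to-k,\qquad \lambda\to\partial+\tfrac12,\qquad\partial\equiv\frac{d}{dk},
\end{equation}
in (\ref{bsys}). For two polynomials in $\partial$ we write $\{P_1,P_2\}=P_1k^{-1}P_2+P_2k^{-1}P_1$. Elimination of $Y$, $\Gamma$ and $I$ gives
\[
\tfrac12DkD\,g=\left(\{A,C\}-p^2M^2\{\lambda,\lambda\}\right)g .
\]
We insert (\ref{AC}) and use $Q^*p^2+9M^2/(4Q^*)=\mu^2$. The result is the real fourth-order equation
\begin{equation}\label{fourth}
\Big[\tfrac12DkD-\mu^2\{\lambda,\lambda-1\}-\tfrac94\{\lambda-1,\lambda-1\}
+4\omega^2Q^*\{\lambda-1,\lambda^3\}+4\omega^2M^2\{\lambda,\lambda^3\}\Big]g=0 .
\end{equation}

\textbf{\textit{Energy identity.}} Define the following integrals over $(0,\infty)$, all of which converge:
\begin{equation}
N_0=\int\frac{g^2}{k}\,dk,\quad N_1=\int\frac{g'^2}{k}\,dk,\quad
N_2=\int k\left[\left(\frac{g'}{k}\right)'\right]^2dk,\quad K=\int\frac{g^2}{k^3}\,dk .
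\end{equation}
Let $\langle L\rangle=\int gLg\,dk$. In the integrations by parts below, all boundary terms at $k=0$ are $O(k)$ and vanish. For $i\leq1$, $j\leq3$ and odd $i+j$, the operator $\{\partial^i,\partial^j\}$ is antisymmetric and does not contribute. For even $i+j$ we use $\int gg'k^{-2}dk=K$ and the operator identity $\{\partial,\partial^3\}=2\,\partial k^{-1}\partial k\,\partial k^{-1}\partial$. They give
\begin{equation}
\langle\{1,1\}\rangle=2N_0,\quad\langle\{\partial,\partial\}\rangle=-2N_1,\quad
\langle\{1,\partial^2\}\rangle=2(K-N_1),\quad\langle\{\partial,\partial^3\}\rangle=2N_2 .
\end{equation}
We have $D=\partial^2-\tfrac14$ and $\lambda^3=\partial^3+\tfrac32\partial^2+\tfrac34\partial+\tfrac18$. Put $\nu=l+\tfrac12$, so that $\nu^2=\mu^2+\tfrac94$. Multiplying (\ref{fourth}) by $g/2$ and integrating, we obtain
\begin{align}
0={}&\frac14\int k\left(g''-\frac g4\right)^2dk+\nu^2N_1+\frac14\left(\mu^2-\frac94\right)N_0\nonumber\\
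&+4\omega^2Q^*\left(N_2-\frac34K-\frac{N_0}{16}\right)
+4\omega^2M^2\left(N_2-\frac32N_1+\frac34K+\frac{N_0}{16}\right).\label{ident}
\end{align}

\textbf{\textit{Estimates.}} Integration by parts gives
\begin{gather}
\int k\left(g''-\frac g4\right)^2dk=\int k\left(g''^2+\frac{g'^2}{2}+\frac{g^2}{16}\right)dk\geq\frac1{16}\int kg^2\,dk,\\
0\leq\int\frac1k\left(g'-\frac{2g}{k}+\frac{kg}{8\nu}\right)^2dk=N_1+\frac{1}{64\nu^2}\int kg^2\,dk-\frac{N_0}{2\nu}.
\end{gather}
The sum of the first two terms of (\ref{ident}) is therefore at least $\nu N_0/2\geq5N_0/4$.

Next, the Cauchy-Schwarz inequality gives
\begin{equation}
N_1=-\int g\left(\frac{g'}{k}\right)'dk\leq\sqrt{N_0N_2}.
\end{equation}
To estimate $K$ we put $g=k^2\psi$. Then $N_0=\int k^3\psi^2dk$ and
$N_2=\int k\,[2\psi'+(k\psi')']^2dk\geq4\int k\psi'^2dk$, since the cross term is a total derivative. Hence
\begin{equation}
K=\int k\psi^2\,dk=-\int k^2\psi\psi'\,dk\leq\frac12\sqrt{N_0N_2}.
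\end{equation}
Completing the square in $\sqrt{N_2}$, we find
\begin{equation}
N_2-\frac34K-\frac{N_0}{16}\geq-\frac{25}{256}N_0,\qquad
N_2-\frac32N_1+\frac34K+\frac{N_0}{16}\geq-\frac12N_0 .
\end{equation}
We insert these estimates in (\ref{ident}) and divide by $N_0/4>0$. This yields
\begin{equation}\label{lower}
\left(\frac{25}{16}Q^*+8M^2\right)\omega^2\geq\mu^2+\frac{11}{4}.
\end{equation}

\subsection{Absence of real-frequency and growing modes}

For $r_+=1$ the bracket in (\ref{lower}) equals $\tfrac{25}{16}Q+2(1-Q)^2\leq2-\tfrac{7}{16}Q$. Combining (\ref{lower}) with (\ref{upper}) and using $\mu^2\geq4$, we get
\begin{equation}
\mu^2+\frac{11}{4}\leq\left(2-\frac{7Q}{16}\right)\left[\frac{2+Q}{6}(\mu^2-4)+\frac{10+2Q}{3}\right]
\leq(\mu^2-4)+\frac{20}{3}=\mu^2+\frac83 .
\end{equation}
This is a contradiction. Together with section~\ref{sec-real}, it shows that $\mathcal W$ has no zero on the real axis.

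Now fix $M$ and $l$, and increase $Q^*$ from $9M^2/(4\mu^2)$ to any given value, with $q=3M-i\kappa$. By (i), $\mathcal W$ varies continuously and has no zeros in the closed upper half-plane on or outside a fixed large semicircle. It has no zeros on the real axis either. By the argument principle, the number of its zeros with $\im\omega>0$ is constant. At the initial value of $Q^*$ the potential is real, so this number is zero by section~\ref{sec-real}.

The other root $q$ and the polar perturbations were reduced to this case in section~\ref{sec-method}. This completes the proof.

\section{Summary}\label{sec-sum}

We have included the perturbation of the tidal field in the gravitational perturbations of the braneworld black hole, assuming that this field keeps its Maxwell form. Its effect is of the same order in $Q^*$ as the terms kept in the approximation $\delta E_{\mu\nu}=0$. For $4Q^*(l-1)(l+2)>9M^2$ it makes the potentials complex and splits the damping rates into two branches.

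Although one branch of waves is amplified, we have proved that there are no growing or undamped oscillating modes, axial or polar, for any positive mass, any tidal charge and any $l\geq2$. The condition $M>0$ cannot be dropped. The undamped mode (\ref{exact}) exists at $M=0$, and by (\ref{longlived}) it grows for small negative $M$. For $Q^*\gg M^2$ the same mode has a quality factor of order $\sqrt{Q^*}/M$. This behavior does not occur for the real potentials of~\cite{TSSA}, which admit no modes of nonzero real frequency.

These results concern the modes of the linearized brane equations with the closure (\ref{maxform})--(\ref{maxeq}). They do not settle the stability of a complete five-dimensional solution, whose boundary conditions in the bulk may select a different $\delta E_{\mu\nu}$. Decay estimates in time and the rotating case are also left open.

\end{document}
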